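\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{opm}[thm]{Open Problem}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\pv}[1]{\mathsf{#1}}
\newcommand{\NT}{\mathsf{NT}}
\newcommand{\MN}{\mathsf{MN}}
\newcommand{\BGn}{\mathsf{BG_{nil}}}
\newcommand{\AI}{\mathsf{A}\cap\langle\mathsf{Inv}\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dZ}{\widehat{\mathcal{Z}}}

\begin{document}
\title[Ranks and finite bases of nilpotent pseudovarieties]{Ranks and finite bases of variants of nilpotent pseudovarieties}
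\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Almeida and Shahzamanian proved that the pseudovariety $\NT$ of finite Neumann--Taylor semigroups has infinite rank, and hence no finite basis. We show that no finitely based pseudovariety even has the same two-generated members as $\NT$. The proof yields an interval of non-finitely based pseudovarieties containing $\MN^{(2)}$ and $\MN^{(3)}$, which answers a question of theirs. We also show that the number of generators needed to detect failure of the Neumann--Taylor condition takes every value $k\ge2$, and that its maximum over finite semigroups of $m\times m$ matrices has order exactly $m$.
\end{abstract}
\maketitle

\section{Introduction}

By Reiterman's theorem \cite{Rei}, every pseudovariety $\pv V$ of finite semigroups is defined by pseudoidentities. It is \emph{finitely based} if finitely many suffice. Call a semigroup $k$-generated if it has a generating set with at most $k$ elements, and let $\pv V^{(k)}$ be the pseudovariety of finite semigroups whose $k$-generated subsemigroups lie in $\pv V$. The \emph{rank} of $\pv V$ is the least $k$ with $\pv V=\pv V^{(k)}$, and is infinite if there is none. A finitely based pseudovariety has finite rank. The converse fails already for nil semigroups \cite{AS2}.

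The Mal'cev words $\lambda_n=\lambda_n(x,y,z_1,\ldots,z_n)$ and $\rho_n=\rho_n(x,y,z_1,\ldots,z_n)$ are given by
\[
\lambda_0=x,\quad \rho_0=y,\qquad
\lambda_{n+1}=\lambda_nz_{n+1}\rho_n,\quad
\rho_{n+1}=\rho_nz_{n+1}\lambda_n .
\]
A finite semigroup $S$ belongs to $\MN$ if, for some $n$, the equality $\lambda_n=\rho_n$ holds for all $x,y\in S$ and $z_i\in S^1$. It belongs to $\NT$ if the same is true under the restriction $z_1=1$. Thus $\MN\subseteq\NT$. The groups in either pseudovariety are exactly the finite nilpotent groups \cite{Mal,NT}.

Building on work of Jespers and Riley \cite{JR}, Almeida and Shahzamanian \cite{AS} showed that $\MN$ is finitely based of rank $4$. Their main theorem \cite[Theorem 6.1]{AS} is that $\NT$ has infinite rank. For each even $n\ge2$, they construct a semigroup of partial bijections of $6\cdot2^n$ points in which $n+4$ elements are needed to generate a subsemigroup outside $\NT$. With Kufleitner, they later proved that the strongly nilpotent variant has infinite rank too \cite{AKS}. Rank arguments cannot decide whether $\MN^{(2)}$ and $\MN^{(3)}$ are finitely based, and this was left open \cite[Open Problem 8.2]{AS}.

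In this paper, we strengthen both conclusions of the theorem on $\NT$. Concerning rank, we prove that $\NT^{(k)}$ has rank $k$ for every $k\ge2$ (Theorem~\ref{t:rank}). We then replace the logarithmic lower bound given by the above examples with a linear one, and prove a matching upper bound. To test membership in $\NT$ for finite semigroups of $m\times m$ matrices, subsemigroups with $3m+1$ generators suffice, and those with $m/168$ generators do not (Theorem~\ref{t:linear}).

Our main result, Theorem~\ref{t:main}, concerns finite bases. Let $\pv A$ be the pseudovariety of aperiodic semigroups, let $\langle\pv{Inv}\rangle$ be the one generated by the finite inverse semigroups, and put
\[
\pv K=\NT\cap\MN^{(3)}\cap\AI .
\]
We prove that no finitely based pseudovariety has the same $2$-generated members as $\NT$, and that no pseudovariety between $\pv K$ and $\NT^{(2)}$ is finitely based. This interval contains $\NT$, all $\NT^{(k)}$ with $k\ge2$, and both $\MN^{(2)}$ and $\MN^{(3)}$.

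The other finite basis question in \cite{AS} concerns a class $\pv{NMN}_4$, for which two descriptions are given there. In Section~\ref{s:nmn} we show that they differ. One defines a finitely based pseudovariety, and the other does not define a pseudovariety.

\section{Preliminaries}

We refer to \cite{Alm} for background. An \emph{automaton} $\cA=(Q,A)$ consists here of a finite set $Q$ of states and a finite alphabet $A$ whose letters act on the right of $Q$ as injective partial maps. Its transition semigroup is denoted $S(\cA)$. The \emph{rank} of a word is the size of its domain.

The automaton is \emph{counter-free} if $qu^k=q$ with $k\ge1$ implies $qu=q$, for all states $q$ and words $u$. In that case $S(\cA)\in\AI$. It is \emph{monotone} if all letters preserve some fixed linear order on $Q$. Monotone automata are counter-free. A \emph{morphism} between automata over the same alphabet is a map on states that sends edges to edges with the same label.

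An infinite sequence $(x,y,z_1,z_2,\ldots)$ with $x,y\in S$ and $z_i\in S^1$ is \emph{separating} if $\lambda_i\ne\rho_i$ for all $i$. An equality $\lambda_i=\rho_i$ persists at all later indices. By K\"onig's lemma, a finite semigroup therefore lies outside $\MN$ if and only if it has a separating sequence, and outside $\NT$ if and only if it has one with $z_1=1$.

A \emph{crossing} of an automaton is a quadruple $(\lambda,\rho,u,v)$ of possibly empty words, together with states $p\ne p'$ and $q,q'$, such that
\begin{equation}\label{e:cross}
p\lambda=q,\quad p'\rho=q',\qquad qu=p',\quad q'u=p,\qquad qv=p,\quad q'v=p'.
\end{equation}
Its \emph{constituents} are $\lambda,\rho,u,v$. It is an \emph{NT-crossing} if, for some $h\ge1$,
\[
\lambda=\lambda_h(x,y,1,z_2,\ldots,z_h),\qquad \rho=\rho_h(x,y,1,z_2,\ldots,z_h),
\]
where $x,y$ are nonempty words. We then take $x,y,z_2,\ldots,z_h,u,v$ as its constituents. The \emph{prolongation} $(\lambda u\rho,\rho u\lambda,v,u)$ of a crossing is a crossing, with $q$ and $q'$ interchanged. The prolongation of an NT-crossing is an NT-crossing.

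In a counter-free automaton, $u$ and $v$ are nonempty, since if one were empty the other would interchange $p$ and $p'$. Moreover, $\lambda$ and $\rho$ act differently, since otherwise $\lambda u$ would interchange $p$ and $p'$.

The configuration \eqref{e:cross} is the known obstruction to Mal'cev nilpotency in block groups \cite{JS,AS,AKS}. We prove the version that we need.

\begin{lem}\label{l:cross}
Let $\cA=(Q,A)$ be counter-free and let $T$ be the subsemigroup of $S(\cA)$ generated by a set $U\subseteq A^+$. Then $T\notin\MN$ if and only if $\cA$ has a crossing with constituents in $U^*$. Likewise, $T\notin\NT$ if and only if $\cA$ has an NT-crossing with constituents in $U^*$.
\end{lem}

\begin{proof}
Repeated prolongation of a crossing gives a separating sequence, and for an NT-crossing it gives one with $z_1=1$.

Conversely, represent a separating sequence by words in $U^*$. The domains of the $\lambda_i$ form a descending chain, as do those of the $\rho_i$. Choose $h\ge1$ such that they equal $D$ and $D'$, respectively, for all $i\ge h$. Put $\lambda=\lambda_h$, $\rho=\rho_h$, $u=z_{h+1}$ and $v=z_{h+2}$.

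The word $u$ maps $D\lambda$ into $D'$ and $D'\rho$ into $D$. By injectivity, $|D|=|D'|$ and both maps are onto. The same argument at the next index shows that $v$ maps $D\lambda$ onto $D$ and $D'\rho$ onto $D'$. As $\cA$ is counter-free, $\lambda v$ and $\lambda u\rho u$ fix $D$ pointwise, and $\rho v$ fixes $D'$ pointwise. If $D=D'$, then $\lambda$ and $\rho$ act in the same way, which is excluded. Hence there is $p\in D\setminus D'$, and \eqref{e:cross} holds with $q=p\lambda$, $p'=qu\in D'$ and $q'=p'\rho$.
\end{proof}

\begin{lem}\label{l:mono}
A morphism $f$ into a monotone automaton satisfies $f(p)=f(p')$ and $f(q)=f(q')$ for every crossing.
\end{lem}

\begin{proof}
If $f(q)<f(q')$, then applying $u$ gives $f(p')<f(p)$, while applying $v$ gives $f(p)<f(p')$. The opposite inequality is excluded in the same way. Thus $f(q)=f(q')$, and so $f(p)=f(p')$.
\end{proof}

\section{The pseudovariety $\NT$}\label{s:nt}

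For a finite semigroup $S\notin\NT$, let $g(S)$ be the least number of generators of a subsemigroup of $S$ outside $\NT$. Thus $S\in\NT^{(k)}$ if and only if $k<g(S)$.

Let $\cZ=(P,Z)$ be a monotone automaton. Over the alphabet consisting of $\xi$, $\eta$ and letters $z^+,z^-$ for $z\in Z$, consider the following automaton $\cN$ with six states:
\[
\begin{aligned}
\xi&:\ \alpha\mapsto\gamma,\ \ \gamma'\mapsto\beta', &\qquad
z^+&:\ \beta\mapsto\alpha,\ \ \beta'\mapsto\alpha',\\
\eta&:\ \gamma\mapsto\beta,\ \ \alpha'\mapsto\gamma', &
z^-&:\ \beta\mapsto\alpha',\ \ \beta'\mapsto\alpha .
\end{aligned}
\]
It is taken from the proof of \cite[Theorem 6.1]{AS}. The image of a letter is never the domain of a letter. Hence words of length at least two have rank at most one, and $\cN$ is counter-free.

The \emph{double} $\dZ$ of $\cZ$ has state set $P\times\{\alpha,\alpha',\beta,\beta',\gamma,\gamma'\}$. On the second coordinate, letters act as in $\cN$. On the first, $\xi$ and $\eta$ act as the identity, and $z^\pm$ acts as $z$. The double is counter-free.

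Define the Zimin words by $\zeta()=1$ and
\[
\zeta(s_1,\ldots,s_{i+1})=\zeta(s_1,\ldots,s_i)\,s_{i+1}\,\zeta(s_1,\ldots,s_i).
\]
An infinite sequence $(s_i)$ of letters of $Z$ is \emph{viable} if every $\zeta(s_1,\ldots,s_i)$ has nonzero rank in $\cZ$. Its \emph{weight} is the number of distinct terms of $(s_1^-,s_2^+,s_3^-,s_4^+,\ldots)$.

\begin{prop}\label{p:double}
Let $\cZ$ be a monotone automaton.
\begin{enumerate}
\item In every crossing of $\dZ$, the words $u,v$ are distinct letters other than $\xi,\eta$. The first letters of $\lambda,\rho$ are $\xi,\eta$ in some order, and so are their last letters. Consequently, $S(\dZ)\in\MN^{(3)}$.
\item In every NT-crossing of $\dZ$, we have $\{x,y\}=\{\xi,\eta\}$ and
\[
(z_2,\ldots,z_h,u,v,u,v,\ldots)=(s_1^-,s_2^+,s_3^-,s_4^+,\ldots)
\]
for some viable sequence $(s_i)$.
\item If $\cZ$ has a viable sequence, then $S(\dZ)\notin\NT$, and $g(S(\dZ))-2$ is the least weight of a viable sequence.
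\end{enumerate}
\end{prop}

\begin{proof}
(i) By Lemma~\ref{l:mono}, the states $p,p'$ have the same first coordinate. Their second coordinates differ, so the crossing projects to a crossing of $\cN$. There, $u$ and $v$ are nonempty words of rank two. They are thus letters with the same domain and different actions, which means that they are signed letters with opposite signs. It follows that $p,p'$ project to $\alpha,\alpha'$ and $q,q'$ project to $\beta,\beta'$, in some order. This determines the first and last letters of $\lambda$ and $\rho$. If the constituents lie in $U^*$, then $U$ contains $u$, $v$, a word beginning with $\xi$ and a word beginning with $\eta$. Lemma~\ref{l:cross} now gives $S(\dZ)\in\MN^{(3)}$.

(ii) We work in $\cN$. Interchanging $x$ and $y$ if necessary, assume that $p$ projects to $\alpha$. For $1\le i\le h$, the words $\lambda_i,\rho_i$ have rank one. As prefixes of $\lambda,\rho$, they have domains $\{\alpha\},\{\alpha'\}$. As suffixes of $\lambda,\rho$ in some order, they have images $\{\beta\},\{\beta'\}$ in some order.

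In particular, $x$ begins with $\xi$ and $y$ begins with $\eta$. If $x$ had rank one, then $\alpha x$ would be the image of $yx$, namely $\beta$ or $\beta'$. But $y$ is defined at $\alpha x$ and at neither of these states. Hence $x$ has rank two and $x=\xi$. Similarly, $y=\eta$.

For $1\le i<h$, the word $z_{i+1}$ sends $\alpha\lambda_i$ to $\alpha'$ and $\alpha'\rho_i$ to $\alpha$, so it is a signed letter. Since $\alpha\lambda_1=\beta$ and the images are interchanged at each step, the signs alternate, starting with $-$. Applying this to all prolongations gives the sequence $(s_i)$. It is viable because $\lambda_{i+1}$ acts on the first coordinate as $\zeta(s_1,\ldots,s_i)$.

(iii) If $(s_i)$ is viable, then $(\xi,\eta,1,s_1^-,s_2^+,\ldots)$ is separating. Indeed, for $i\ge1$, the domains of $\lambda_i$ and $\rho_i$ are nonempty and lie over $\alpha$ and $\alpha'$, respectively. This gives the upper bound for $g$. The lower bound follows from (ii) and Lemma~\ref{l:cross}, since a letter in $U^*$ belongs to $U$.
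\end{proof}

For $n\ge0$, let $\cZ_n$ consist of a path $1\to2\to\cdots\to2^n$ labeled $\zeta(t_1,\ldots,t_n)$ and an edge $2^n\to1$ labeled $w$. It is monotone. For even $n$, its double is essentially the example of \cite{AS}; compare \cite[Lemma 6.6]{AS}.

\begin{lem}\label{l:cycle}
The automaton $\cZ_n$ has viable sequences, and all have weight $n+2$. Hence $g(S(\dZ_n))=n+4$.
\end{lem}

\begin{proof}
The sequence $(t_1,\ldots,t_n,w,w,\ldots)$ is viable. For $n=0$ there is no other, and for $n=1$ the only other one is $(w,t_1,t_1,\ldots)$. Let $n\ge2$ and let $(s_i)$ be viable. The word $s_1s_2s_1s_3s_1s_2s_1\cdots$ labels an infinite path around the cycle. Every second edge of the cycle is labeled $t_1$, and the remaining edges do not all have the same label. Hence $s_1=t_1$. Contracting the edges labeled $t_1$ gives a copy of $\cZ_{n-1}$ for which $(s_2,s_3,\ldots)$ is viable, and induction applies.
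\end{proof}

\begin{thm}\label{t:rank}
For every $k\ge2$, the pseudovariety $\NT^{(k)}$ has rank $k$. Every pseudovariety between $\pv K$ and $\NT$ has infinite rank.
\end{thm}

\begin{proof}
For the first assertion we need a semigroup $S$ with $g(S)=k$. Lemma~\ref{l:cycle} covers $k\ge4$, and the two-element left zero semigroup covers $k=2$. For $k=3$, take the semigroup $F_{12}$ of \cite{AS}, which is the transition semigroup of
\begin{equation}\label{e:F12}
w_1:\ 1\mapsto1,\ 3\mapsto2,\qquad w_2:\ 3\mapsto1,\ 1\mapsto2,\qquad a:\ 2\mapsto3 .
\end{equation}
The only nonempty words of rank two are $w_1$ and $w_2$, and the automaton is counter-free. It has the NT-crossing $(aw_2,w_2a,w_1,w_2)$, with $p=2$ and $p'=1$. In any crossing, $\{u,v\}=\{w_1,w_2\}$, so one of $\lambda,\rho$ leads from $2$ to $1$ or $3$ and begins with $a$. By Lemma~\ref{l:cross}, $F_{12}\in\MN^{(2)}$ and $g(F_{12})=3$.

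For the second assertion, note that $S(\dZ_n)\notin\NT$, while its $(n+3)$-generated subsemigroups lie in $\pv K$ by Proposition~\ref{p:double}(i) and Lemma~\ref{l:cycle}.
\end{proof}

The cycle $\cZ_n$ has exponentially many states. We next obtain the same effect with linearly many.

\begin{lem}\label{l:small}
For every even $n\ge2$, there is a monotone automaton with at most $28n$ states that has viable sequences, all of weight at least $n$.
\end{lem}

\begin{proof}
Choose $N=2^r$ with $3n<N\le6n$, and let $Z_0=\{t_1,\ldots,t_n,c,c'\}$. We construct two automata over $Z_0$ and then link them. All intervals consist of integers. Put
\[
\zeta_*=\zeta(t_1,\ldots,t_n,c,\underbrace{c',\ldots,c'}_{r-1}).
\]
This word consists of $N$ copies of $\zeta(t_1,\ldots,t_n)$, separated alternately by $c$ and $c'$.

\smallskip
\emph{The first component.} Its state set is $C=[-n,N+n]\times\{0,1\}$, ordered lexicographically. The letter $t_i$ adds $1$ to the first coordinate if $i$ is odd and adds $-2$ if $i$ is even; it preserves the second coordinate. Further, $(p,0)c=(p+1,1)$ for even $p$, and $(p,1)c'=(p+1,0)$ for all $p$. Transitions that would leave $C$ are omitted.

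By induction, $\zeta(t_1,\ldots,t_i)$ displaces the first coordinate by $1$ for odd $i$ and by $0$ for even $i$, and the displacements of its prefixes lie in $[-i,i]$. Hence $(0,0)\zeta_*=(N-1,1)$.

Conversely, suppose that $\zeta(s_1,\ldots,s_h)$ maps $(0,0)$ to $(N-1,1)$. The occurrences of $c$ and $c'$ in this word alternate, starting with $c$. Let $s_{l+1}=c$ be the first term in $\{c,c'\}$. For $i>l+1$, the nearest letter from $\{c,c'\}$ on either side of the central letter of $\zeta(s_1,\ldots,s_i)$ is $c$. Therefore $s_i=c'$. The displacement $d$ of $B=\zeta(s_1,\ldots,s_l)$ is even, because $Bc$ is defined at $(0,0)$. The total displacement is $2^{h-l}(d+1)-1=2^r-1$, so $h-l=r$. Thus
\begin{equation}\label{e:blocks}
\zeta(s_1,\ldots,s_h)=BcBc'B\cdots BcB,\quad\text{with $N$ copies of $B$},
\end{equation}
and $s_1,\ldots,s_l\in\{t_1,\ldots,t_n\}$.

\smallskip
\emph{The second component.} Let $\delta_i=1$ for odd $i$ and $\delta_i=2$ for even $i$, so that $\delta_i\equiv2^{i-1}\pmod 3$. Put $m_n=N-1$, $m_{i-1}=m_i+\delta_i+3$ and $E_i=[0,m_i]$. For $1\le i\le n$, let $f_i$ be the increasing bijection from
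\[
A_i=E_{i-1}\setminus\bigl([0,\delta_i-1]\cup[2n+i,2n+i+2]\bigr)
\]
onto $E_i$. It subtracts $\delta_i$ from the points below $2n+i$ and $\delta_i+3$ from the others. Let $\mu_0$ be the identity of $E_0$ and $\mu_i=f_1\cdots f_i$. Then $\mu_i$ has image $E_i$, and $m_0\mu_i=m_i$.

The state set is $E_0$. The letter $t_i$ acts as $f_i\mu_{i-1}^{-1}$, which has domain $A_i$. Both $c$ and $c'$ act as $p\mapsto(p-1)\mu_n^{-1}$ on $[1,N-1]$. All these maps are increasing. Since $\mu_i$ subtracts $2^i-1$ modulo $3$ and $n$ is even, every letter subtracts $1$ modulo $3$. By induction, $\zeta(t_1,\ldots,t_i)$ acts as $\mu_{i-1}f_i\mu_{i-1}^{-1}\mu_{i-1}=\mu_i$. Hence $m_0\zeta_*=0$.

Let $D$ be the domain of $\mu_n$, so that $|D|=N$. We claim that
\[
[2(n-i),2n+i]\subseteq D\mu_i\qquad(0\le i\le n).
\]
For $i=n$ this holds because $D\mu_n=E_n$. If it holds for some $i\ge1$, then every $p\in[2(n-i+1),2n+i-1]$ satisfies $pf_i=p-\delta_i\in D\mu_i$, whence $p\in D\mu_{i-1}$. This proves the claim.

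For $1\le j\le i$, the set $D\mu_i$ therefore contains $2n+j\notin A_j$. For $i+1<j\le n$, it contains $m_i\notin A_j$. So $t_j$ can be defined on all of $D\mu_i$ only if $j=i+1$.

Suppose now that the word \eqref{e:blocks} is defined at $m_0$. Its copies of $B$ start at the points $m_0(Bc)^i$, for $0\le i<N$. The image of $c$ is $D\setminus\{m_0\}$ and $Bc$ is injective, so these points are distinct and lie in $D$. Hence $B$ is defined on all of $D$. By the preceding paragraph and induction, $l\le n$ and $s_i=t_i$ for $i\le l$. Since $c$ is defined at $m_0B=m_l$, we get $l=n$.

\smallskip
\emph{Linking the components.} Take the disjoint union of $C$ and $E_0$, with $C$ placed first. Add two letters of rank one,
\[
w:\ (N-1,1)\mapsto m_0,\qquad w':\ 0\mapsto(0,0).
\]
The resulting automaton is monotone and has $2(N+2n+1)+N+9n/2\le28n$ states. The word $\zeta_*w\zeta_*w'$ fixes $(0,0)$. Thus the sequence defining $\zeta_*$, followed by $w,w',w',\ldots$, is viable.

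Let $(s_i)$ be any viable sequence. The domains of the words $\zeta(s_1,\ldots,s_i)$ stabilize at a nonempty set. For large $i$, the word $\zeta(s_1,\ldots,s_i)s_{i+1}$ permutes this set and so fixes it pointwise. This word has length $2^i$. It cannot be a word over $Z_0$, because such a word changes the first coordinate in $C$ by $2^i$, and the points of $E_0$ by $-2^i$, modulo $3$.

Hence there is a first term $s_{h+1}$ in $\{w,w'\}$. Put $\zeta=\zeta(s_1,\ldots,s_h)$. The word $\zeta s_{h+1}\zeta$ leads from one component to the other, so $s_{h+2}$ is the other member of $\{w,w'\}$. Both $w'\zeta w$ and $w\zeta w'$ are then factors of $\zeta(s_1,\ldots,s_{h+2})$. It follows that $(0,0)\zeta=(N-1,1)$ and $m_0\zeta=0$. We have shown that this forces $(s_1,\ldots,s_n)=(t_1,\ldots,t_n)$.
\end{proof}

For a field $F$ and $m\ge2$, let $g_F(m)$ be the supremum of $g(S)$ over the finite subsemigroups $S\notin\NT$ of $M_m(F)$. The last step of the next proof uses the idea of repeating two elements periodically, which appears for Mal'cev nilpotency in \cite[Corollary 12]{JR}.

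\begin{thm}\label{t:linear}
For every field $F$ and every $m\ge2$, we have
\[
m/168<g_F(m)\le3m+1 .
\]
\end{thm}

\begin{proof}
The two-element left zero semigroup embeds in $M_2(F)$, which gives the lower bound for $m<336$. Otherwise, let $n$ be the largest even integer with $168n\le m$. The double of the automaton of Lemma~\ref{l:small} has at most $m$ states, so its transition semigroup embeds in $M_m(F)$. Proposition~\ref{p:double} gives $g_F(m)\ge n+2>m/168$.

For the upper bound, let $S\subseteq M_m(F)$ be a finite semigroup outside $\NT$, acting on row vectors. A finite non-nilpotent group has a $2$-generated non-nilpotent subgroup. We may therefore assume that all subgroups of $S$ are nilpotent. Take a separating sequence with $z_1=1$. For each $i$, the ranks of $\lambda_{i+1}$ and $\rho_{i+1}$ are at most the smaller of the ranks of $\lambda_i$ and $\rho_i$.

Call $i\ge1$ \emph{flat} if $\lambda_i$ and $\rho_i$ have the same kernel $H$ and the same image $I$, and $\lambda_{i+1}$ has the same rank as $\lambda_i$. We first show how to remove all flat indices.

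Let $i$ be flat and put $z=z_{i+1}$. Then $z$ is injective on $I$, and $Iz$ is a complement of $H$. The elements of $S$ with kernel $H$ and image $Iz$ form a group $G$ containing $x'=\lambda_iz$ and $y'=\rho_iz$. Its identity $e$ is the projection onto $Iz$ along $H$. Put $z^*=(x')^{-1}\lambda_i\in S$, with the inverse taken in $G$. Then $\lambda_izz^*=e\lambda_i=\lambda_i$, so $zz^*$ fixes $I$ pointwise. The images of all later $\lambda_j,\rho_j$ lie in $I$. By induction, the Mal'cev words of the sequence
\begin{equation}\label{e:restart}
(x',\,y',\,1,\,z^*z_{i+2},\,z^*z_{i+3},\ldots)
\end{equation}
have values $\lambda_{i+j}z$ and $\rho_{i+j}z$. Since $z$ is injective on $I$, this sequence is separating, and $j\ge1$ is flat for it exactly when $i+j$ is flat for the original one.

Suppose that there are infinitely many flat indices. Choose one after the ranks have become constant. Then all $\lambda_{i+j}z$ and $\rho_{i+j}z$ lie in $G$. Replacing each entry $s$ of \eqref{e:restart} by $ese$ does not change these values, and the recursion shows that the new entries lie in $G$. This contradicts the nilpotency of $G$. So there are finitely many flat indices. Passing to \eqref{e:restart} at the last one, if any, we may assume that there are none.

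Call $i$ \emph{steady} if the six matrices $\lambda_j,\rho_j$ with $i\le j\le i+2$ have the same rank. Let $R_i\ge1$ be the larger of the ranks of $\lambda_i$ and $\rho_i$. If $i$ is not steady, then $R_{i+3}<R_i$. Since $R_1\le m$, some $i\in\{1,4,\ldots,3m-2\}$ is steady. As $i$ is not flat, $\lambda_i$ and $\rho_i$ differ in kernel or in image.

For matrices $\lambda,\rho$ of equal rank, whether $\lambda z\rho$ has that same rank depends only on $z$, the image of $\lambda$ and the kernel of $\rho$. If it does, it has the kernel of $\lambda$ and the image of $\rho$. Hence, for the sequence
\[
(x,y,1,z_2,\ldots,z_i,\ z_{i+1},z_{i+2},\ z_{i+1},z_{i+2},\ldots),
\]
the two Mal'cev words at each index $i+2j$ have the kernels and images of $\lambda_i$ and $\rho_i$, respectively. This sequence is thus separating, and $g(S)\le i+3\le3m+1$.
\end{proof}

\section{The pseudovarieties $\NT^{(k)}$ and $\MN^{(k)}$}\label{s:basis}

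The whole of this section is devoted to the following theorem.

\begin{thm}\label{t:main}
Let $\pv V$ be a finitely based pseudovariety. Suppose that $\pv V$ contains $\pv K$, or that it contains all $2$-generated members of $\NT\cap\AI$. Then $\pv V$ contains a $2$-generated member of $\AI$ that is not in $\NT$.
\end{thm}

We encode letters by words of the form $b^iab^j$, a classical way of passing to two generators. We choose the exponents so far apart that a given pseudoidentity cannot distinguish the encoded semigroups from members of $\pv K$.

Let $\cA=(Q,A)$ be an automaton with $A=\{a_1,\ldots,a_k\}$, and let $M\ge3$ be an integer. Put
\[
o_i=M^i,\qquad e_i=M^{2k+1-i},\qquad I=[-M^{2k},M^k].
\]
The automaton $\cA[M]$ has state set $Q\times I$, alphabet $\{a,b\}$, and transitions
\[
(q,t)b=(q,t+1),\qquad (q,o_i)a=(qa_i,-e_i),
\]
whenever the right side is a state. We call $t$ the \emph{phase} of $(q,t)$. Taking phases is a morphism into the monotone automaton $\cP$ on $I$ given by $tb=t+1$ and $o_ia=-e_i$.

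The \emph{decoding} of a path of $\cP$ is the word over $A$ that records $a_i$ each time the edge $o_i\to-e_i$ is used. It is determined by the label of the path and its initial phase. A path of $\cA[M]$ from $(q,s)$ to $(q',t)$ is decoded through $\cP$, and its decoding maps $q$ to $q'$ in $\cA$.

A path labeled $ab^da$ with decoding $a_ia_j$ has $d=e_i+o_j$, and this number determines $i$ and $j$. Hence a word with at least two occurrences of $a$ has rank at most one in $\cP$.

\begin{lem}\label{l:code}
Let $\cA$ be counter-free. Then $\cA[M]$ is counter-free, and the following statements hold.
\begin{enumerate}
\item In a crossing of $\cA[M]$, the states $p,p'$ have a common phase $s$ and $q,q'$ have a common phase $t$. The decodings of $\lambda,\rho$ from $s$ and of $u,v$ from $t$ form a crossing of $\cA$.
\item For an NT-crossing, the words $\lambda_i,\rho_i$ with $1\le i\le h$ lead from $s$ to $t$ in $\cP$ and have nonempty decodings. The decoded crossing is an NT-crossing, in which $z_2,\ldots,z_h$ are replaced by their decodings from $t$.
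\item $S(\cA[M])\in\NT$ if and only if $S(\cA)\in\NT$.
\end{enumerate}
\end{lem}

\begin{proof}
If a positive power of a word fixes $(q,t)$, then the word fixes $t$, since $\cP$ is monotone. The same power of its decoding fixes $q$, so the decoding itself does. Thus $\cA[M]$ is counter-free. Part (i) follows from Lemma~\ref{l:mono}.

(ii) For $1\le i\le h$, each of $\lambda_i,\rho_i$ is a prefix of $\lambda$ or $\rho$ and a suffix of $\lambda$ or $\rho$. So in $\cP$ it has $s$ in its domain and $t$ in its image.

The words $xy$ and $yx$ are distinct, so they contain $a$. Suppose that they contain it just once, say $xy=b^iab^j$ and $yx=b^{i+d}ab^{j-d}$ with $d\ne0$. Reading them from $s$ shows that $d$ is a difference of two of the numbers $o_1,\ldots,o_k$, so $|d|<M^k$. Reading them backwards from $t$ shows that $d$ is a difference of two of $e_1,\ldots,e_k$, so $|d|>M^k$. This is impossible. Hence all $\lambda_i,\rho_i$ with $1\le i\le h$ contain $a$ at least twice. They have rank one in $\cP$ and map $s$ to $t$. It follows that $z_2,\ldots,z_h$ map $t$ to $s$.

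It remains to show that the decodings of $xy$ and $yx$ have the form $XY$ and $YX$, with $X,Y\in A^+$. These decodings are distinct, since otherwise those of $\lambda$ and $\rho$ would coincide, contrary to (i).

Suppose that $x$ contains $a$ at least twice. Then it has rank one in $\cP$, so $sx=t$, and $y$ fixes both $s$ and $t$. Thus $y$ contains $a$, the word $y^2$ has rank one, and $s=t$. We take for $X,Y$ the decodings of $x,y$ from $s$. The case where $y$ contains $a$ at least twice is symmetric.

In the remaining case, the two decodings have length two, say $a_ia_j$ and $a_{i'}a_{j'}$. We have
\[
|xy|=t-s+2+o_i+e_i+o_j+e_j,
\]
and the corresponding formula for $|yx|$. Comparing digits in base $M$ gives $\{i,j\}=\{i',j'\}$. As the decodings are distinct, the second is $a_ja_i$.

(iii) If $S(\cA)\in\NT$, then $S(\cA[M])\in\NT$ by (ii) and Lemma~\ref{l:cross}. Conversely, the word $b^{o_i}ab^{e_i}$ acts on $Q\times\{0\}$ as $a_i$ acts on $Q$, so $S(\cA)$ divides $S(\cA[M])$.
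\end{proof}

We say that an automaton $\cC$ over an alphabet $X$ is \emph{drawn in} $\cA[M]$ if its states are states of $\cA[M]$ and there is a homomorphism $\sigma:X^+\to\{a,b\}^+$ such that $px=q$ in $\cC$ implies $p\,\sigma(x)=q$ in $\cA[M]$. If $\cA$ is counter-free, so is $\cC$. The map $\sigma$ sends crossings to crossings and NT-crossings to NT-crossings.

\begin{lem}\label{l:gaps}
Fix $n\ge0$ and $\ell,L\ge1$. For all sufficiently large $M$, every automaton $\cC$ with $\ell$ letters and at most $L$ states that is drawn in $\dZ_n[M]$ has the following properties:
\begin{enumerate}
\item if $\ell\le3$, then $S(\cC)\in\MN$;
\item if $2\ell\le n+2$, then $S(\cC)\in\NT$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A=\{a_1,\ldots,a_k\}$ be the alphabet of $\dZ_n$. Let $X_0$ be the set of letters $x\in X$ for which $\sigma(x)$ is a power of $b$, say $b^{d_x}$. For $x\notin X_0$, let $d_x$ and $d'_x$ be the lengths of the longest prefix and the longest suffix of $\sigma(x)$ in $b^*$. Letters of $X_0$ increase the phase, so a path of $\cC$ labeled over $X_0$ has length less than $L$.

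Define a bipartite graph $\Gamma$ on two copies of $A$ as follows. The pair $(a_i,a_j)$ is an edge if some path of $\cC$ has a label $xy_1\cdots y_rx'$, with $r\ge0$, $x,x'\notin X_0$ and $y_1,\ldots,y_r\in X_0$, such that
\begin{equation}\label{e:gap}
d'_x+d_{y_1}+\cdots+d_{y_r}+d_{x'}=e_i+o_j .
\end{equation}
In particular, suppose that two consecutive paths of $\cC$ are given, that the decoding of the image of the first ends with $a_i$, and that the decoding of the image of the second begins with $a_j$. Then $(a_i,a_j)$ is an edge.

We claim that, for large $M$, the graph $\Gamma$ contains no forest with $2\ell$ edges. Regard the left side of \eqref{e:gap} as a linear form in the at most $2\ell$ parameters $d_x,d'_x$. Its coefficients are integers between $0$ and $L$. The coefficients of the $d'_x$ have the same sum as those of the $d_x$ with $x\notin X_0$. So these forms lie in a space of dimension at most $2\ell-1$. Any $2\ell$ of them satisfy a nontrivial integer relation. Since there are finitely many possible forms, its coefficients can be bounded in absolute value by a constant $C$ depending only on $\ell$ and $L$.

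Any $2\ell$ distinct edges $(a_{i_\nu},a_{j_\nu})$ therefore satisfy
\[
\sum_\nu c_\nu(e_{i_\nu}+o_{j_\nu})=0,
\]
where $|c_\nu|\le C$ and not all $c_\nu$ vanish. The numbers $e_i,o_j$ are distinct powers of $M$. If $M>2\ell C$, the total coefficient of each power must be zero. The edges with $c_\nu\ne0$ then form a nonempty graph with no vertex of degree one, which contains a cycle. This proves the claim.

(i) Suppose that $S(\cC)\notin\MN$, so that $\cC$ has a crossing $(\lambda,\rho,u,v)$. By Lemma~\ref{l:code}, its image decodes to a crossing of $\dZ_n$. By Proposition~\ref{p:double}(i), the decodings $U,V$ of $\sigma(u),\sigma(v)$ are distinct letters other than $\xi,\eta$. In \eqref{e:cross}, each of the paths labeled $\lambda$ and $\rho$ can be preceded, and can be followed, by either of $u$ and $v$. The statement about first and last letters in Proposition~\ref{p:double}(i) shows that $\Gamma$ contains
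\[
\bigl(\{\xi,\eta\}\times\{U,V\}\bigr)\cup\bigl(\{U,V\}\times\{\xi,\eta\}\bigr).
\]
These are two vertex-disjoint $4$-cycles, which contain a forest with six edges. Hence $2\ell>6$.

(ii) Suppose that $S(\cC)\notin\NT$. Take an NT-crossing of $\cC$ and prolong it twice, so that $u$ and $v$ occur among $z_2,\ldots,z_h$. By Lemma~\ref{l:code}(ii), Proposition~\ref{p:double}(ii) and Lemma~\ref{l:cycle}, the decodings of $\sigma(z_2),\ldots,\sigma(z_h)$ are letters, and there are $n+2$ distinct ones. For $2\le i\le h$, the prefix $\lambda_{i-1}z_i$ of $\lambda$ labels a path of $\cC$, and $\sigma(\lambda_{i-1})$ has nonempty decoding. So each of these letters is the right endpoint of an edge of $\Gamma$. Choosing one edge for each gives a forest with $n+2$ edges. Hence $2\ell>n+2$.
\end{proof}

The next lemma rests on the fact that a pseudoidentity failing for infinitely many $M$ must fail in automata of bounded size.

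\begin{lem}\label{l:limit}
Let $\pi=\pi'$ be a pseudoidentity over a set $X$ of $\ell$ variables. Suppose that it holds in $S(\cB)$ whenever $\cB$ is counter-free and $S(\cB)\in\pv K$. If $2\ell\le n+2$, then it holds in $S(\dZ_n[M])$ for all sufficiently large $M$.
\end{lem}

\begin{proof}
Write $\dZ_n=\cA=(Q,A)$, and suppose that the pseudoidentity fails for all $M$ in an infinite set $\mathcal M$. Represent a failing assignment by a homomorphism $\sigma_M:X^+\to\{a,b\}^+$. Let $\mathcal E_M$ be the automaton over $X$ that has the states of $\cA[M]$, with $x$ acting as $\sigma_M(x)$. Passing to an infinite subset of $\mathcal M$, and interchanging $\pi$ and $\pi'$ if necessary, we may assume the following:
\begin{itemize}
\item the set $X_0=\{x\in X:\sigma_M(x)\in b^+\}$ does not depend on $M$;
\item in $\mathcal E_M$, the operation $\pi$ maps some state $p_M$ to a state $q_M$, and $\pi'$ does not map $p_M$ to $q_M$.
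\end{itemize}
Let $M_0=\min\mathcal M$, and let $L_0$ be the number of phases of $\cA[M_0]$.

Fix $M\in\mathcal M$. Words are dense in the free profinite semigroup. So there are $W,W'\in X^+$ that act as $\pi,\pi'$ in every automaton over $X$ with no more states than $\mathcal E_M$. In particular, $W$ is defined at $p_{M_0}$ in $\mathcal E_{M_0}$. As letters of $X_0$ increase the phase, $W$ has no factor of length $L_0$ over $X_0$.

Let $\cB_M$ consist of the states and edges of the path labeled $W$ from $p_M$ in $\mathcal E_M$. This automaton is drawn in $\cA[M]$ and so is counter-free. In it, $W$ maps $p_M$ to $q_M$ and $W'$ does not. Hence $\pi=\pi'$ fails in $S(\cB_M)$.

We now bound the number of states of $\cB_M$. An edge labeled $x\notin X_0$ ends at a phase $-e_i+d'_x$, where $d'_x$ is the length of the longest suffix of $\sigma_M(x)$ in $b^*$. So at most $\ell|Q||A|$ states are ends of such edges. Every state of $\cB_M$ is reached from one of these, or from $p_M$, by a word of length less than $L_0$. Thus $\cB_M$ has at most
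\[
L=(1+\ell|Q||A|)\sum_{j=0}^{L_0-1}\ell^{\,j}
\]
states, and $L$ does not depend on $M$.

For large $M\in\mathcal M$, Lemma~\ref{l:gaps}(ii) gives $S(\cB_M)\in\NT$. Every $3$-generated subsemigroup of $S(\cB_M)$ is the transition semigroup of a three-letter automaton on the same states, which is again drawn in $\cA[M]$. Lemma~\ref{l:gaps}(i) therefore gives $S(\cB_M)\in\MN^{(3)}$ for large $M$. Hence $S(\cB_M)\in\pv K$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We first check that $\pv V$ contains $S(\cB)$ whenever $\cB$ is counter-free and $S(\cB)\in\pv K$. Under the first hypothesis, this is immediate. Under the second, $\pv V$ contains $S(\cB[3])$, which is a $2$-generated member of $\NT\cap\AI$ by Lemma~\ref{l:code}. It then contains the divisor $S(\cB)$.

Take a finite basis of $\pv V$ over $\ell$ variables and put $n=2\ell$. By Lemma~\ref{l:limit}, the semigroup $S(\dZ_n[M])$ lies in $\pv V$ for all large $M$. It is $2$-generated and, by Lemmas~\ref{l:cycle} and~\ref{l:code}, lies in $\AI$ but not in $\NT$.
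\end{proof}

\begin{cor}\label{c:main}
No finitely based pseudovariety has the same $2$-generated members as $\NT$. No pseudovariety $\pv V$ with $\pv K\subseteq\pv V\subseteq\NT^{(2)}$ is finitely based. In particular, $\MN^{(2)}$, $\MN^{(3)}$ and $\NT^{(k)}$ for $k\ge2$ are non-finitely based, as are their intersections with $\pv A$.\qed
\end{cor}

\section{The class $\pv{NMN}_4$}\label{s:nmn}

Let $\BGn$ be the pseudovariety of block groups whose subgroups are nilpotent. In \cite{AS}, the class $\pv{NMN}_4$ is defined to consist of the members of $\BGn$ that are divided neither by $F_{12}$ nor by $F_7$, the monoid of partial bijections of a two-element set.

For elements $a,w_1,w_2$ of a finite semigroup, let $\overline\lambda$ and $\overline\rho$ be the eventual values of $\lambda_{n!}$ and $\rho_{n!}$ at $(aw_2,w_2a,w_1,w_2,w_1,w_2,\ldots)$. Let $\pv{NMN}'_4$ consist of the members of $\BGn$ that satisfy
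\begin{equation}\label{e:impl}
(\overline\rho w_1\overline\lambda)^{\omega+1}=\overline\rho w_1\overline\lambda
\ \Longrightarrow\ \overline\lambda=\overline\rho .
\end{equation}
Theorems 5.5 and 5.8 of \cite{AS} state that the two classes coincide and form a pseudovariety, and the existence of a finite basis is left open there. We treat the two classes separately.

\begin{thm}\label{t:nmn}
Let $\phi$ be the continuous endomorphism of the free profinite semigroup on $\{y,a,w_1,w_2\}$ that fixes $a,w_1,w_2$ and satisfies
\[
\phi(y)=(y\,w_1\,y\,w_2aw_2\,y\,w_2aw_1aw_2\,y)^\omega .
\]
Then
\[
\pv{NMN}'_4=\BGn\cap\llbracket(\phi^\omega(y)w_2)^\omega=\phi^\omega(y)\rrbracket .
\]
In particular, $\pv{NMN}'_4$ is a finitely based pseudovariety.
\end{thm}

\begin{proof}
Let $S\in\BGn$. A regular $\mathcal J$-class $J$ of $S$ is the nonzero part of a Brandt semigroup, whose elements we write as $(g;i,j)$. The semigroup $S$ acts by partial bijections on the indices of the $\mathcal L$-classes of $J$, and $(g;i,j)$ acts as $i\mapsto j$. A product with a factor in $J$ lies in $J$ exactly when its action is nonempty. Call a pair $(w_1,w_2)$ \emph{bad} if, for some such $J$, there are indices $i,j,k$ with
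\begin{equation}\label{e:bad}
i\ne j,\qquad iw_1=i,\quad kw_1=j,\qquad kw_2=i,\quad iw_2=j .
\end{equation}
We show that both \eqref{e:impl} and the pseudoidentity are equivalent to the absence of bad pairs.

Given \eqref{e:bad}, take $a=(1;j,k)$. Then $\overline\lambda$ and $\overline\rho$ lie in $J$ and act as $j\mapsto i$ and $i\mapsto k$. They are distinct, and $\overline\rho w_1\overline\lambda$ lies in a subgroup. So \eqref{e:impl} fails. Take also $y=(1;i,i)$. Then $\phi^\omega(y)$ has value $y$, whereas $(yw_2)^2\notin J$. So the pseudoidentity fails.

Suppose that \eqref{e:impl} fails at $a,w_1,w_2$. We follow the first part of the proof of \cite[Lemma 5.7]{AS}. The pair $(\overline\lambda,\overline\rho)$ recurs periodically, so it and all subsequent pairs lie in one regular $\mathcal J$-class. Write $\overline\lambda=(g;p,q)$ and $\overline\rho=(g';p',q')$. Then
\[
qw_1=p',\quad q'w_1=p,\qquad qw_2=p,\quad q'w_2=p'.
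\]
If $p=p'$, then $q=q'$. Multiplying $\overline\lambda,\overline\rho$ on the right by $(1;q,p)$ and $w_1,w_2$ on the left by $(1;p,q)$ then gives a separating sequence in a subgroup of $S$, which is impossible. So $p\ne p'$. The premise of \eqref{e:impl} gives $p'=q$. Thus $(w_1,w_2)$ is bad, with $(i,j,k)=(q,p,q')$.

Finally, suppose that there is no bad pair, and fix values of the variables. The values of $\phi^n(y)$ for $n\ge1$ form a descending chain of idempotents. It stabilizes at the value $e$ of $\phi^\omega(y)$, and
\[
e=(e\,w_1\,e\,w_2aw_2\,e\,w_2aw_1aw_2\,e)^\omega .
\]
Write $e=(1;i,i)$ in its $\mathcal J$-class. The three elements $w_1$, $w_2aw_2$ and $w_2aw_1aw_2$ all fix $i$. Put $j=iw_2$ and $k=ja$. Then $kw_2=i$, and $kw_1aw_2=i=jaw_2$ gives $kw_1=j$. Since \eqref{e:bad} fails, $i=j$. So $ew_2$ lies in the group of $e$, and $(ew_2)^\omega=e$.

For the last assertion, block groups are defined by $(x^\omega y^\omega)^\omega=(y^\omega x^\omega)^\omega$, and finite nilpotent groups form a finitely based pseudovariety (see \cite[Section 2]{AS}). By \cite{AV}, the finite semigroups whose subgroups lie in a given finitely based pseudovariety of groups form a finitely based pseudovariety. Hence $\BGn$ is finitely based.
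\end{proof}

\begin{prop}\label{p:notpv}
The class $\pv{NMN}_4$, defined by excluding $F_7$ and $F_{12}$, is not closed under direct products.
\end{prop}

\begin{proof}
Let $\cB$ and $\cB'$ have states $0,\ldots,5$ and letters $c,d$. In both, $d$ maps $i$ to $i+1$ for $i<5$. The letter $c$ acts as
\[
2\mapsto4,\ 3\mapsto3,\ 5\mapsto0\ \text{ in }\cB,\qquad
1\mapsto3,\ 2\mapsto2,\ 5\mapsto0\ \text{ in }\cB'.
\]
Consider the action of $\cB$ on two-element sets of states. The letter $d$ translates them, while $c$ sends $\{2,3\}$, $\{3,5\}$ and $\{2,5\}$ to $\{3,4\}$, $\{0,3\}$ and $\{0,4\}$. Each step strictly increases the pair (diameter, minimum) in the lexicographic order. Hence all long words have rank at most one, $\cB$ is counter-free, and $S(\cB)$ is an aperiodic block group. In particular, $F_7$ does not divide it. As $\cB$ is strongly connected, the nonzero regular elements of $S(\cB)$ are precisely the maps of rank one. The indices in \eqref{e:bad} are therefore states of $\cB$.

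A bad pair is given by two words that map $\{i,k\}$ to $\{i,j\}$ in different ways. By the strict increase above, neither is a prefix of the other. They must diverge at $\{2,3\}$, the only two-element set on which both letters are defined. Hence $\{i,k\}$ is $\{0,1\}$, $\{1,2\}$ or $\{2,3\}$, and $\{i,j\}$ is $\{3,4\}$ or $\{4,5\}$. Since these sets share $i$, they are $\{2,3\}$ and $\{3,4\}$, and the two words are $c$ and $d$.

Suppose that a subsemigroup $T$ of $S(\cB)$ maps onto $F_{12}$. By \eqref{e:F12}, the semigroup $F_{12}$ has a bad pair. By Theorem~\ref{t:nmn} and its proof, \eqref{e:impl} fails in $T$, and $T$ contains a bad pair of $S(\cB)$. Hence $T=S(\cB)$. Then $F_{12}$ is $2$-generated, contrary to $g(F_{12})=3$. Thus $S(\cB)\in\pv{NMN}_4$.

Reversing the edges of $\cB$ and renumbering $i$ as $5-i$ gives $\cB'$. Reversing the edges of \eqref{e:F12} and interchanging $2$ and $3$ gives \eqref{e:F12} again. By duality, $S(\cB')\in\pv{NMN}_4$.

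Consider now the subsemigroup of $S(\cB)\times S(\cB')$ generated by $w_1=(c,c)$, $w_2=(d,d)$ and $a=(4\mapsto2,\ 3\mapsto1)$. It acts by partial maps on the invariant set
\[
\{(3,2),\ (4,3),\ (2,1),\ (5,4)\}.
\]
No generator is defined at $(5,4)$. Deleting that state and numbering the others $1,2,3$ gives \eqref{e:F12}. So $F_{12}$ divides the product.
\end{proof}

The semigroup $S(\cB)$ is a counterexample to \cite[Lemma 5.3]{AS}, on which the identification of the two classes rests. That lemma plays no part in the results of \cite{AS} on $\MN$ and $\NT$ quoted above.

\section{Comparison of the pseudovarieties}

The following table collects the ranks and finite basis properties. The rank of $\MN^{(2)}$ is attained by the two-element left zero semigroup, and that of $\MN^{(3)}$ by $F_{12}$.
\[
\begin{array}{l|c|c|l}
\text{Pseudovariety}&\text{Rank}&\text{Finitely based}&\text{Reference}\\ \hline
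\MN^{(2)}&2&\text{no}&\text{Corollary~\ref{c:main}}\\
\MN^{(3)}&3&\text{no}&\text{Corollary~\ref{c:main}}\\
\MN=\MN^{(k)},\ k\ge4&4&\text{yes}&\text{\cite{AS}}\\
\NT^{(k)},\ k\ge2&k&\text{no}&\text{Theorem~\ref{t:rank}, Corollary~\ref{c:main}}\\
\NT&\infty&\text{no}&\text{\cite{AS}}
\end{array}
\]

Both numbers that define the interval $[\pv K,\NT^{(2)}]$ are best possible. The upper end cannot be raised to $\NT^{(1)}$, which consists of all finite semigroups. In the definition of $\pv K$, the pseudovariety $\MN^{(3)}$ cannot be replaced by $\MN^{(4)}$, because the interval would then contain $\MN$.

Theorem~\ref{t:linear} determines the order of growth of $g_F(m)$, but not the constant.

\begin{opm}
Does $g_F(m)/m$ converge, and if so, to what limit?
\end{opm}

\end{document}
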